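\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\mcoocut}{{\sc MinCoopCut}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eu}{\mathrm{e}}

\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Cooperative Graph Cuts -- A Short Proof of the Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the minimum cooperative cut problem, in which the cost of an $(s,t)$-cut is a monotone submodular function of its edges. Jegelka and Bilmes showed that polynomially many evaluations of this function do not suffice for an approximation factor of $o(\sqrt{n/\log n})$ on graphs with $n$ nodes. We give a short, self-contained proof of their theorem. It keeps their hard instances and replaces the analysis by a single count, with no case distinction on the queries and no concentration inequality. The count also gives an explicit trade-off: a factor below $\alpha$ requires $2^{\Omega(n/\alpha^2)}$ queries.
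\end{abstract}

\section{Introduction}

A minimum $(s,t)$-cut can be found in polynomial time when the cost of a cut is the sum of its edge weights. In image segmentation, network security and other applications, however, related edges should be cheaper to cut together than separately. Jegelka and Bilmes \cite{jb14} model such discounts by a submodular function on the edges, and call the resulting cuts \emph{cooperative}. Their main hardness result says that this generalization forces a polynomial loss in approximation quality. This note simplifies the proof of that result.

\subsection{Minimum Cooperative Cut}

A function $f:2^{\Es}\to\mathbb{R}_+$ is \emph{submodular} if the marginal cost
\[
  f(e\mid Q)=f(Q\cup\{e\})-f(Q),\qquad e\notin Q,
\]
never increases when $Q$ grows. It is \emph{nondecreasing} if all marginal costs are nonnegative. A \emph{cut} is a set of edges that meets every path from $s$ to $t$.

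\begin{prob}[\mcoocut]
The input is a graph $\Gs=(\Vs,\Es)$, two nodes $s$ and $t$, and an oracle that evaluates a nondecreasing submodular function $f:2^{\Es}\to\mathbb{R}_+$ with $f(\emptyset)=0$. The task is to find a cut $C$ that minimizes $f(C)$.
\end{prob}

\subsection{Relation to the literature}

The theorem we prove is Theorem~1 of \cite{jb14}; see also \cite{jb11}. The instances are taken from there too. They consist of parallel paths, a random cut $R$, and two matroid rank functions of rank $\ell$, one uniform and one that discounts $R$. This pair of functions goes back to Goemans, Harvey, Iwata and Mirrokni \cite{ghim09} and to Svitkina and Fleischer \cite{sf11}. Iyer, Jegelka and Bilmes \cite{ijb13} adapt the technique to functions of given curvature.

The proof in \cite{jb14} is the simplest one we know of, and it has four stages. It first argues, separately for small and for large queries, that the two functions are most likely to differ on a query with exactly $\ell$ edges. It then estimates this probability by a Chernoff bound, tuned by an auxiliary parameter. Next, Lemma~2.1 of \cite{sf11} shows that no efficient algorithm tells the functions apart. Finally, a good approximation algorithm would do just that.

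The tools we use instead are standard. Following the run of an algorithm on a fixed reference function is the idea behind the lemma of \cite{sf11}, which credits Feige, Mirrokni and Vondr\'ak \cite{fmv11}. A union bound over subsets of fixed size is the textbook estimate for the fullest bin in a balls-and-bins experiment \cite{mu05}. Counting arguments for oracle lower bounds appear already in the work of Nemhauser and Wolsey \cite{nw78}. Trade-offs between approximation factor and number of queries are studied, for membership oracles, by Esmer et al.\ \cite{ekmns22}.

\subsection{Summary of main contributions}

Our contribution lies in the analysis of the known instances.
\begin{itemize}
\item We attach to each query one subset of at most $\ell$ edges that certifies the answer. This deterministic observation, inequality~\eqref{eq:cert}, replaces the search for the worst query.
\item A certificate can fail only if $R$ contains one of its subsets of a fixed size $\beta$. We count these subsets for the entire run at once, and treat the output as one more query. This count, inequality~\eqref{eq:count}, replaces the other three stages.
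\item The result is a non-asymptotic bound for every graph size and for randomized algorithms (Proposition~\ref{prop:main}).
\end{itemize}
Section~\ref{sec:lower} contains the whole proof, and Section~\ref{sec:disc} adds some remarks.

\subsection{Notation and technical preliminaries}

We write $n=|\Vs|$, and $\opt$ for the minimum cost of a cut. Graphs may be read as directed or undirected. Algorithms may be randomized, and only their oracle queries are counted. A submodular function with $f(\emptyset)=0$ and all marginal costs in $\{0,1\}$ is a \emph{matroid rank function}. The one estimate we need is
\[
  \binom{\ell}{\beta}\le\frac{\ell^\beta}{\beta!}\le\Big(\frac{\eu\ell}{\beta}\Big)^{\beta},
\]
which holds because $\eu^\beta\ge\beta^\beta/\beta!$.

\section{Complexity and lower bounds}\label{sec:lower}

\begin{theorem}[Jegelka and Bilmes \cite{jb14}]\label{thm:lower}
An algorithm for \mcoocut{} that makes polynomially many queries cannot have approximation factor $o(\sqrt{n/\log n})$. This holds even for matroid rank functions, and even if the algorithm is randomized and only has to succeed with inverse polynomial probability.
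\end{theorem}

The idea is to answer all queries according to a function under which every cut is expensive, and to choose a cheap cut $R$ afterwards. The answers remain correct as long as $R$ contains no set from a certain list, and the list is too short to catch a random cut. We prove the following quantitative statement.

\begin{proposition}\label{prop:main}
Let $\alpha\ge2$, $\beta\ge1$ and $n\ge6\alpha^2\beta$ be integers. There is a simple graph with $n$ nodes that has the following property. For every algorithm that makes fewer than $T$ queries on this graph, there is a matroid rank function with $0<\opt\le\beta$ for which the algorithm returns a cut of cost less than $\alpha\beta$ with probability at most $T\,2^{-\beta}$.
\end{proposition}

\begin{proof}
\emph{The instances.}
Let $\ell=\alpha\beta$, and join $s$ to $t$ by $\ell$ internally disjoint paths of $6\alpha$ edges each. This takes $2+\ell(6\alpha-1)\le n$ nodes; subdivide edges until there are exactly $n$. Let $R$ be the cut that contains one edge of each path, chosen uniformly and independently. For $Q\subseteq\Es$, put
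\[
  h(Q)=\min\{\ell,\,|Q|\},\qquad
  f_R(Q)=\min\big\{\ell,\;|Q\setminus R|+\min\{\beta,|Q\cap R|\}\big\}.
\]
The marginal cost $f_R(e\mid Q)$ is $0$ if $f_R(Q)=\ell$, or if $e\in R$ and $|Q\cap R|\ge\beta$. Otherwise it is $1$. Both conditions persist when $Q$ grows, so $f_R$ is a matroid rank function, and so is $h=f_\emptyset$. Every cut $C$ has at least $\ell$ edges, so $h(C)=\ell$. Under $f_R$, a single edge costs $1$ and the cut $R$ costs $\beta$, so $0<\opt\le\beta$.

\medskip\noindent
\emph{The certificates.}
Order the edges once and for all, and let $I(Q)$ consist of the first $h(Q)$ edges of $Q$. If $|I(Q)\cap R|\le\beta$, then
\begin{equation}\label{eq:cert}
  h(Q)=|I(Q)|=f_R(I(Q))\le f_R(Q)\le h(Q),
\end{equation}
and hence $f_R(Q)=h(Q)$.

\medskip\noindent
\emph{The count.}
Fix the random bits of the algorithm and run it on $h$. For every set $Q$ that it queries or outputs, list all $\beta$-element subsets of $I(Q)$. The list has at most $T\binom{\ell}{\beta}\le T(\eu\alpha)^\beta$ members and does not depend on $R$. A fixed set of $\beta$ edges lies in $R$ with probability at most $(6\alpha)^{-\beta}$ if its edges are on different paths, and with probability $0$ otherwise. Therefore
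\begin{equation}\label{eq:count}
  \Pr[\,R\text{ contains a listed set}\,]\;\le\;T(\eu\alpha)^\beta(6\alpha)^{-\beta}\;\le\;T\,2^{-\beta}.
\end{equation}
If $R$ contains no listed set, then by \eqref{eq:cert} the functions $f_R$ and $h$ agree on all the queries and on the output. The run on $f_R$ is then the same as the run on $h$. Its output, if it is a cut at all, has cost $\ell=\alpha\beta$ under $f_R$.

Averaged over the random bits and over $R$, the algorithm thus finds a cut of cost less than $\alpha\beta$ with probability at most $T2^{-\beta}$. The same bound then holds for some fixed $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $1\le\gamma=o(\sqrt{n/\log n})$, and consider an algorithm that makes fewer than $n^c$ queries. Put $\alpha=\lfloor\gamma\rfloor+1$ and $\beta=\lfloor n/(6\alpha^2)\rfloor$, so that $\beta=\omega(\log n)$. On the instance of Proposition~\ref{prop:main}, a $\gamma$-approximate cut costs at most $\gamma\beta<\alpha\beta$. The algorithm finds one with probability at most $n^c2^{-\beta}=n^{-\omega(1)}$.
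\end{proof}

\section{Discussion}\label{sec:disc}

The graph above has fewer than $2n$ edges, so Theorem~\ref{thm:lower} also holds with the number of edges in place of $n$. The proof equally rules out estimating the value $\opt$: the runs on $h$ and $f_R$ coincide with high probability, while the two optima differ by a factor of at least $\alpha$. A guarantee of $\gamma$ in expectation is excluded too, since by Markov's inequality it gives a factor of $2\gamma$ with probability at least $1/2$.

Because no concentration inequality is involved, the edges of $R$ need not be independent. The proof uses only that $R$ is feasible, that every feasible set has at least $\ell$ elements, and that $\Pr[B\subseteq R]\le(6\alpha)^{-\beta}$ whenever $|B|=\beta$. For example, take a ground set of $N\ge6\alpha^2\beta$ elements and the constraint $|S|\ge\ell$. A uniformly random $\ell$-element set $R$ satisfies $\Pr[B\subseteq R]\le(\ell/N)^\beta\le(6\alpha)^{-\beta}$. The same lines therefore give the $\Omega(\sqrt{N/\log N})$ bound of \cite{sf11} for submodular minimization with a cardinality lower bound.

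\subsection{Open problems}

The algorithms of \cite{jb14} achieve the factors $O(\sqrt{m}\log m)$ and $n/2$ on graphs with $m$ edges. The first of these matches Theorem~\ref{thm:lower} up to logarithmic factors when the graph is sparse. Whether other graphs force a factor beyond $\sqrt n$ is asked in \cite{jb14}, and we do not settle it. One way to a positive answer would be to find graphs with a random cut that has the three properties above for $\beta=\omega(\log n)$ and $\alpha=\omega(\sqrt n)$.

\end{document}
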